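\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Exact simulation of max-stable processes\\ at the cost of their extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard exact algorithm for a max-stable process at $N$ sites generates on
average $N$ random vectors of length $N$. Yet the mean number $\kappa$ of
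functions that attain the maximum stays bounded as the sites fill a compact set.
We show that on average $2(N-1)\kappa$ scalar values suffice, for every
max-stable law and every set of sites. No procedure that relies on the same
samplers and is exact for all laws can lower the constant $2$. On dense grids the
cost can be reduced to $\{\kappa+1+o(1)\}N$, and we prove that this is optimal
for each individual process satisfying a non-atomicity condition. For
Brown--Resnick processes, a second algorithm works with an arbitrary Gaussian
sampler and calls it a bounded number of times on average, where the best
earlier bound was $N^{o(1)}$.
\end{abstract}

\textbf{Keywords}: chaining; exact simulation; extremal function; lower bound;
max-stable process.

\section{Introduction}

Risk assessments based on max-stable models usually rest on simulation, often at
thousands of sites, because few of their distributional characteristics are
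explicit. Let $Z$ be a sample-continuous max-stable process with unit Fr\'echet
margins on a compact set $\X\subset\mathbb{R}^d$. By \citet{dehaan}, we may write
\begin{equation}\label{eq:rep}
Z(x)=\max_{i\ge1}\zeta_i\psi_i(x),\qquad x\in\X,
\end{equation}
where the pairs $(\zeta_i,\psi_i)$ form a Poisson process with intensity
$\zeta^{-2}\dd\zeta\,\nu(\dd\psi)$, and $\nu$ is a measure on the non-negative
continuous functions with $\int\psi(x)\nu(\dd\psi)=1$ for all $x$. Only finitely
many terms, the extremal functions, attain the maximum at one of the sites
$x_1,\dots,x_N$. Their mean number $\kappa$ is bounded uniformly in the choice of
sites. Ideally, an exact sample should cost no more than these functions do.

\citet{schlather} obtained exact samples when the $\psi_i$ are bounded, and
\citet{DM} found a bounded representation of Brown--Resnick processes at finitely
many sites. \citet{DEO} extended the latter to all max-stable laws and introduced
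the extremal functions algorithm, which needs exactly $N$ random vectors on
average. It has been carried over to max-infinitely divisible processes
\citep{ZHO,brueck}; see \citet{OS} for a survey. The algorithm of \citet{OSZ}
uses a bounded mean number of sup-normalized spectral functions. However, the
generic rejection sampler for one such function needs of order $N$ proposals
\citep{dFD}; \citet{OSS} give better proposals in the Brown--Resnick case.

To our knowledge, the best bound for Brown--Resnick processes is due to
\citet{LBDM}. On a fixed domain, their record-breaking algorithm costs as much as
$o(N^\varepsilon)$ Gaussian vectors, for every $\varepsilon>0$. They also ask how
the cost of a sup-normalized spectral function compares with that of a Gaussian
vector.

In this paper, we replace the factor $N$ of \citet{DEO} by $2\kappa$ for every
max-stable law (Theorem~\ref{th:upper}), and by $\kappa+1+o(1)$ on dense grids
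(Theorem~\ref{th:dense}). To do so, we generate each candidate function one
coordinate at a time, in a suitable order, and abandon it at the first conflict.
Stopping early in this way goes back to the coverage algorithm of \citet{KLM} for
the size of a union of sets, whose query complexity was shown to be optimal by
\citet{BLNRW}. Here it leads to an exact formula for the cost in terms of the
partition of the sites by the extremal functions. We then prove that both
factors are optimal among procedures that are exact for all laws
(Theorems~\ref{th:lower} and~\ref{th:dense}). Finally, since fast Gaussian
samplers often deliver only complete vectors, we give a second algorithm for
Brown--Resnick processes. It replaces the factor $o(N^\varepsilon)$ of
\citet{LBDM} by a constant, whichever sampler is used (Theorem~\ref{th:BR}).

\section{Extremal functions}

Let $\Phi=\{\zeta_i\psi_i\}_{i\ge1}$. This is a Poisson process with intensity
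$\mu(A)=\int\!\int 1_{\{\zeta\psi\in A\}}\zeta^{-2}\dd\zeta\,\nu(\dd\psi)$. For
$x\in\X$, define the probability measure
\[
P_x(A)=\int 1_{\{\psi/\psi(x)\in A\}}\,\psi(x)\,\nu(\dd\psi).
\]
We fix $N\ge2$ distinct sites and abbreviate $f_j=f(x_j)$, $Z_j=Z(x_j)$ and
$P_n=P_{x_n}$. Throughout, $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit
rate Poisson process on $(0,\infty)$.

\begin{definition}
For compact $K\subset\X$, let $\Phi_K^+$ consist of the functions in $\Phi$ that
equal $Z$ somewhere on $K$, and put
\[
\kappa(K)=\E|\Phi_K^+|,\qquad \theta(K)=\int\sup_K\psi\;\nu(\dd\psi).
\]
The \emph{hitting partition} $\Pi$ of $\{1,\dots,N\}$ has as blocks the non-empty
sets $\{j:\phi_j=Z_j\}$, $\phi\in\Phi$. For $K=\{x_1,\dots,x_N\}$ we write
$\kappa=\E|\Pi|$ and $\theta$ without argument. The mean number of blocks of size
one is denoted by $\kappa_1$.
\end{definition}

The following facts are Propositions 1--3 of \citet{DEO}, whose results we number
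as in the arXiv version of June 2015. Parts (i) and (iii) are due to
\citet{DE13,DE12}.

\begin{proposition}\label{prop:known}
\begin{itemize}
\item[(i)] For each $x$, almost surely a single function $\phi_x^+\in\Phi$
attains $Z(x)$. The ratio $\phi_x^+/Z(x)$ has law $P_x$ and is independent of
$Z(x)$.
\item[(ii)] If $Y^{(i)}\sim P_x$ are independent of each other and of the
$\Gamma_i$, then $\{Y^{(i)}/\Gamma_i\}_{i\ge1}$ is a Poisson process with
intensity $1_{\{f(x)>0\}}\mu(\dd f)$.
\item[(iii)] Let $H_K=\{f: f<Z\text{ on }K\}$. Given $\Phi_K^+$, the remaining
functions $\Phi\cap H_K$ form a Poisson process with intensity $1_{H_K}\mu$.
\end{itemize}
\end{proposition}

We shall use two lemmas. The first is the Palm calculation that underlies the
concurrence probabilities of \citet{DRS}.

\begin{lemma}\label{lem:mecke}
If $h\ge0$ is a function on the subsets of $\{1,\dots,N\}$ with
$h(\emptyset)=0$, then
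\[
\E\sum_{B\in\Pi}h(B)=\E\int h(\{j:f_j>Z_j\})\,\mu(\dd f).
\]
\end{lemma}

\begin{proof}
When $f$ is added to $\Phi$, it attains the maximum on $\{j:f_j\ge Z_j\}$. Apply
the Mecke formula and note that $\mu\{f:f_j=t\}=0$ for all $t>0$.
\end{proof}

\begin{lemma}\label{lem:restart}
Let $K$ be a possibly empty set of sites and $\Phi'$ an independent copy of
$\Phi$. Then $\Psi_K=(\Phi\cap H_K)\cup(\Phi'\setminus H_K)$ is a Poisson process
with intensity $\mu$, independent of $\Phi_K^+$.
\end{lemma}

\begin{proof}
The set $H_K$ is determined by $\Phi_K^+$. Given $\Phi_K^+$, the two parts of
$\Psi_K$ are independent Poisson processes by Proposition~\ref{prop:known}(iii),
and their intensities add up to $\mu$.
\end{proof}

The next statement is essentially known \citep{DE12,OSZ}. A proof is included in
the supplementary material.

\begin{proposition}\label{prop:kappa}
For non-empty compact $K\subset\X$, $t>0$ and $m\in\mathbb{N}$,
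\begin{gather}
\pr\big(\sup\nolimits_K Z^{-1}>mt\big)\le
\pr\big(\sup\nolimits_K Z^{-1}>t\big)^m,\label{eq:tail}\\
\theta(K)\le\kappa(K)\le\theta(K)\,\E\big(\sup\nolimits_K Z^{-1}\big)<\infty.
\label{eq:kappa}
\end{gather}
Almost surely, each function in $\Phi_\X^+$ strictly exceeds all other functions
of $\Phi$ on a non-empty relatively open subset of $\X$. For each fixed $x$,
almost surely $\phi_x^+$ does so on a neighbourhood of $x$.
\end{proposition}

In particular, $\kappa\le\kappa(\X)<\infty$ for all choices of sites.

\section{Exact simulation procedures}

\subsection{Introduction}

Both algorithms of \citet{DEO} use the model only through samples from
$P_1,\dots,P_N$. We keep this form of access, but count individual coordinates.

\begin{definition}
A \emph{sequential procedure} is a randomized algorithm with two operations on
the model. It may \emph{open} a new independent copy $Y\sim P_n$, for an
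\emph{anchor} $n$ of its choice, and it may \emph{read} a coordinate $Y_j$,
$j\ne n$, of any copy opened so far. Its decisions and its output are arbitrary
measurable functions of the values read and of independent internal randomness.
The procedure is \emph{universal} if, for every max-stable law on the $N$ sites
with unit Fr\'echet margins, it stops almost surely and returns a vector with
that law.
\end{definition}

The coordinate $Y_n=1$ need not be read. Opening can be postponed until the first
read, so we assume that each opened copy is read at least once. Let $C$ be the
number of copies opened, $F$ the number of copies read completely, and $D$ the
total number of reads. The extremal functions algorithm has $\E C=N$ and
$\E D=N(N-1)$.

More generally, let $c(k)\ge0$ be the cost of a copy of which $k$ coordinates are
read, with $c(0)=0$, and let $D_c$ be the total cost of all copies. In
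Section~\ref{sec:examples} we show how to generate coordinates on demand for the
usual models.

\subsection{Simulation via partially generated functions}

For each $n$, fix an \emph{inspection order} of $\{1,\dots,n-1\}$. Our default is
the \emph{backward order} $n-1,n-2,\dots,1$. For a set $B$ with $\min B<n$, let
$\tau_n(B)$ be the position of the first element of $B$ in the $n$th inspection
order.

\begin{algo}\label{alg:lazy}
Set $z=(0,\dots,0)$. For $n=1,\dots,N$, take a new sequence $(\Gamma_i)$ and do
the following for $i=1,2,\dots$ as long as $1/\Gamma_i>z_n$.
\begin{enumerate}
\item Open a copy $Y\sim P_n$.
\item Read $Y_j$, $j<n$, in the inspection order. As soon as
$Y_j/\Gamma_i\ge z_j$, reject the copy and read no more of it.
\item If the copy is not rejected, accept it: read $Y_{n+1},\dots,Y_N$ and
replace $z$ by $\max(z,Y/\Gamma_i)$.
\end{enumerate}
Return $z$ after stage $N$.
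\end{algo}

This algorithm takes the same decisions as the extremal functions algorithm, so
its exactness is Theorem 2 of \citet{DEO}. What we need in addition is the place
at which each rejection occurs.

\begin{proposition}\label{prop:identity}
Algorithm~\ref{alg:lazy} is universal, its accepted functions are distributed as
the extremal functions at the sites, and
\begin{equation}\label{eq:identity}
\E D_c=\kappa\,c(N-1)+\E\sum_{B\in\Pi}\ \sum_{n\in B,\ n>\min B}c\{\tau_n(B)\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\{x_1,\dots,x_{n-1}\}$, and suppose that the functions accepted before
stage $n$ are distributed as $\Phi_K^+$. By Lemma~\ref{lem:restart} and
Proposition~\ref{prop:known}(ii), we may realize stage $n$ as follows. The
functions accepted so far are $\Phi_K^+$, and the candidates $Y/\Gamma_i$ are the
points $f\in\Psi_K$ with $f_n>0$, in decreasing order of $f_n$.

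Since $z=Z$ on $K$, a candidate passes the inspection if and only if it belongs
to $\Phi\cap H_K$. At the start of the stage,
\[
Z_n=\max\Big(z_n,\ \sup_{f\in\Phi\cap H_K}f_n\Big).
\]
Hence the stage accepts $\phi_{x_n}^+$ if this function is not in $\Phi_K^+$, and
accepts nothing otherwise. The first two assertions follow by induction, and the
accepted copies have mean total cost $\kappa\,c(N-1)$.

In both cases, the candidates rejected at stage $n$ are exactly the points
$f\in\Phi'\setminus H_K$ with $f_n>Z_n$. Put $B(f)=\{j:f_j>Z_j\}$. Up to a null
set, these are the points of $\Phi'$ with $n\in B(f)$ and $\min B(f)<n$, and such
a point is rejected after $\tau_n\{B(f)\}$ reads. As $\Phi'$ is independent of
$Z$, their mean total cost is
\[
\E\int 1_{\{n\in B(f),\ \min B(f)<n\}}\,c[\tau_n\{B(f)\}]\,\mu(\dd f).
\]
Apply Lemma~\ref{lem:mecke} and sum over $n$.
\end{proof}

\begin{remark}\label{rem:N}
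With $c(k)=1$ for $k\ge1$, Equation~\eqref{eq:identity} gives
$\E C=\kappa+(N-\kappa)=N$, as in Proposition 4 of \citet{DEO}.
\end{remark}

\subsection{Simulation via chaining}\label{sec:chaining}

In this subsection $Z$ is of Brown--Resnick type \citep{KSH}: $\nu$ is the law of
$\exp\{W-\var(W)/2\}$ for a centred Gaussian process $W$, whose increments need
not be stationary. All functions are restricted to the sites. Sites with
$\var(W_i-W_j)=0$ carry the same value of $Z$, and we merge them. For any index
$o$, Proposition 6 of \citet{DEO} shows that $P_o$ is the law of
\begin{equation}\label{eq:BR}
Y=\exp\{V-\var(V)/2\},\qquad V=W-W_o .
\end{equation}
All spectral functions are positive, so by Proposition~\ref{prop:known}(ii) the
choice $\nu=P_o$ leads to the same $\mu$.

We use the majorizing measure theorem of \citet{talagrand} in the following form
\citep[Section 1]{BDOS}. On any non-empty $I\subset\{1,\dots,N\}$ there is a
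rooted spanning tree with edge labels $p_e>0$, $\sum_e p_e\le1/2$, such that
\begin{equation}\label{eq:tree}
S:=\max_{j\in I}\ \sum_{e\in\mathrm{path}(j)}\sigma_e\{\log(1/p_e)\}^{1/2}
\le L\,\E\big(\max_{j\in I}W_j\big).
\end{equation}
Here $L$ is a universal constant, $\mathrm{path}(j)$ joins the root to $j$, and
$\sigma_e^2$ is the variance of the increment of $W$ along $e$. Such a tree can
be computed in polynomial time.

Mixtures of shifted Gaussian laws, with one shift for each site, were used by
\citet{DM} and \citet{OSS}. We attach the shifts to the edges of the tree
instead, which keeps their total weight bounded.

\begin{proposition}\label{prop:envelope}
Suppose that $\E(\max_{j\in I}W_j)\le g$. There are a number $A$, bounded in
terms of $g$ only, and a random vector $Q\in(0,\infty)^N$ with the following
properties.
\begin{itemize}
\item[(i)] Taking the law of $Q$ as $\nu$ leaves $\mu$ unchanged, and $Q_j\le A$
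for $j\in I$.
\item[(ii)] Given the tree, $Q$ is obtained from one copy of $(W_1,\dots,W_N)$ in
$O(N)$ operations.
\item[(iii)] $\E(\max_{j\in I}Z_j^{-1})\le A^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $o$ be the root and define $V$ and $Y$ by \eqref{eq:BR}. Let $G_e$ be the
increment of $V$ along $e$, oriented away from the root and divided by
$\sigma_e$. Put
\[
\ell_e=\{\log(1/p_e)\}^{1/2},\qquad a=2\max(1,S),\qquad U_e=a\ell_eG_e,
\]
and
\[
R=e^{aS}\Big[1+\sum_e p_e^{a^2/2}\exp\{U_e-\var(U_e)/2\}\Big],\qquad
A=\E R\le 2e^{aS}.
\]
By \eqref{eq:tree}, $A$ is bounded in terms of $g$. We claim that
\begin{equation}\label{eq:dom}
\exp\big(\max\nolimits_{j\in I}V_j\big)\le R.
\end{equation}
Let $\eta=\max(0,\max_eG_e/\ell_e)$. Summing along paths gives $V_j\le S\eta$ for
$j\in I$, which proves \eqref{eq:dom} if $\eta\le a$. Otherwise, take an edge $e$
that attains $\eta$. Its term in the sum equals $\exp\{a\ell_e^2(\eta-a)\}$. This
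is at least $e^{S(\eta-a)}$, because $a\ell_e^2\ge 2S\log2\ge S$. So
\eqref{eq:dom} holds in both cases.

Let $Q$ have the law of $AY/R$ under the probability measure $(R/A)\,\dd\pr$.
Then $Q_j\le A$ on $I$ by \eqref{eq:dom}. Also $\E h(Q)=\E h(Y)$ for every
$1$-homogeneous $h\ge0$. Taking
$h(y)=\int1_{\{\zeta y\in B\}}\zeta^{-2}\dd\zeta$ for Borel sets $B$ gives (i).

Under the density $\exp\{U_e-\var(U_e)/2\}$, the vector $V$ is shifted by
$\mathrm{Cov}(V,U_e)$. Under $(R/A)\,\dd\pr$ it therefore receives this shift
with probability $e^{aS}p_e^{a^2/2}/A$, and no shift with probability $e^{aS}/A$.
Selecting the shift, computing it from the variogram, and evaluating $Y$ and $R$
at the shifted vector take $O(N)$ operations. This proves (ii).

Finally, $Z\ge\phi_{x_o}^+$ and $\E Z_o^{-1}=1$, so
Proposition~\ref{prop:known}(i) gives
\begin{equation}\label{eq:inv}
\E\big(\max\nolimits_{j\in I}Z_j^{-1}\big)\le
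\E\big(\max\nolimits_{j\in I}Y_j^{-1}\big).
\end{equation}
By \eqref{eq:dom} and symmetry, $\E\max_{j\in I}e^{-V_j}\le A$. Moreover
$e^{\var(V_j)/2}=\E e^{V_j}\le A$ for $j\in I$, and (iii) follows.
\end{proof}

Now partition $\{1,\dots,N\}$ into groups $I_1,\dots,I_J$, and let $A_l$ and
$Q^{(l)}$ be given by Proposition~\ref{prop:envelope} for $I_l$. We run the
extremal functions algorithm on groups in place of sites, with the stopping rule
of \citet{schlather} inside each group.

\begin{algo}\label{alg:chain}
Set $z=(0,\dots,0)$. For $l=1,\dots,J$, take a new sequence $(\Gamma_i)$ and do
the following.
\begin{enumerate}
\item For $i=1,2,\dots$, as long as $A_l/\Gamma_i>\min_{j\in I_l}z_j$, draw a new
copy of $Q^{(l)}$ and put $f=Q^{(l)}/\Gamma_i$. If $f<z$ on
$I_1\cup\dots\cup I_{l-1}$, store $f$ and replace $z_j$ by $\max(z_j,f_j)$ for
$j\in I_l$ only.
\item Among the functions stored at this stage, accept those that equal $z$
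somewhere on $I_l$. For each of them, replace $z$ by $\max(z,f)$ at all sites.
\end{enumerate}
Return $z$ after stage $J$.
\end{algo}

\begin{proposition}\label{prop:exact2}
The output of Algorithm~\ref{alg:chain} has the law of $(Z_1,\dots,Z_N)$.
\end{proposition}

\begin{proof}
Let $K$ be the set of sites in the first $l-1$ groups, and suppose that the
functions accepted before stage $l$ are distributed as $\Phi_K^+$. By
Lemma~\ref{lem:restart} and Proposition~\ref{prop:envelope}(i), we may take them
to be $\Phi_K^+$ and take the infinite sequence of candidates to be $\Psi_K$. A
candidate that is drawn is stored if and only if it lies in $\Phi\cap H_K$. When
step 1 ends at index $i$, all remaining candidates satisfy
$f_j\le A_l/\Gamma_i\le z_j$ on $I_l$. Hence $z=Z$ on $I_l$. Since ties have
probability zero, step 2 accepts exactly the functions of $\Phi\cap H_K$ that
attain $Z$ on $I_l$. Induction on $l$ completes the proof.
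\end{proof}

\section{Complexity of the algorithms}

We call $c$ superadditive if $c(k)+c(l)\le c(k+l)$ for all $k,l$. Examples are
$c(k)=k$ and $c(k)=k^2$.

\begin{theorem}\label{th:upper}
For every max-stable law, every numbering of the sites and every superadditive
$c$, Algorithm~\ref{alg:lazy} with the backward order satisfies
\[
\E D_c\le\min(N,2\kappa)\,c(N-1).
\]
In particular, $\E D\le2(N-1)\kappa\le 2(N-1)\kappa(\X)$.
\end{theorem}

\begin{proof}
If $B=\{b_1<\dots<b_r\}$, then $\tau_{b_i}(B)=b_i-b_{i-1}$ for $i\ge2$. Hence
\begin{equation}\label{eq:telescope}
\sum_{n\in B,\ n>\min B}c\{\tau_n(B)\}\le c(b_r-b_1)\le c(N-1),
\end{equation}
and \eqref{eq:identity} gives $\E D_c\le2\kappa\,c(N-1)$. The other bound follows
from $\E C=N$.
\end{proof}

The next theorem applies to every universal procedure, including one that has
been tuned to the law at hand. We call a law \emph{diffuse} if
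$P_n\{f:f_j=r\}=0$ for all $j\ne n$ and $r>0$. A process is diffuse if its law at
every finite set of sites is.

\begin{theorem}\label{th:lower}
For every universal procedure and every max-stable law,
\begin{equation}\label{eq:lowC}
\E C\ge N\{1-(2\kappa_1)^{1/2}\}.
\end{equation}
If the law is diffuse, then also $\E F\ge\kappa-\kappa_1$ and
\begin{equation}\label{eq:lowD}
\E D\ge(N-2)(\kappa-\kappa_1)+N\{1-(2\kappa_1)^{1/2}\}.
\end{equation}
For each $N\ge2$ and each $\beta<2$, no universal procedure satisfies
$\E D\le\beta(N-1)\kappa$ for all laws.
\end{theorem}

Algorithm~\ref{alg:chain} is not subject to \eqref{eq:lowC}, as it exploits the
Gaussian structure. Let $T$ be the number of Gaussian vectors it generates. Once
the trees are built, its remaining work is $O(NT)$.

\begin{theorem}\label{th:BR}
Let $p\ge1$. If $\E(\max_{j\in I_l}W_j)\le g$ for all $l$, then
$(\E T^p)^{1/p}\le\Lambda(g,p)\,J$, with a constant depending only on $g$ and
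$p$. In particular:
\begin{itemize}
\item[(i)] if $W$ is almost surely bounded on $\X$ and $J=1$, every moment of $T$
is bounded uniformly in $N$ and in the sites;
\item[(ii)] if $W$ has semi-variogram $\gamma(h)=\lambda\|h\|^\alpha$ on
$\mathbb{R}^d$, with $\lambda>0$ and $0<\alpha\le2$, then for every finite set of
sites the groups can be chosen such that
\[
(\E T^p)^{1/p}\le\Lambda'(d,\alpha,p)\,\theta\le\Lambda'(d,\alpha,p)\,\kappa .
\]
\end{itemize}
\end{theorem}

Theorems~\ref{th:lower} and~\ref{th:BR} are proved in the supplementary material.
Part (i) removes the factor $o(N^\varepsilon)$ from the bound of \citet{LBDM} in
the max-stable case, without further assumptions on $W$. The price is a set-up in
polynomial time, carried out once for all samples. Part (ii) holds uniformly in
the size of the domain and in the strength of dependence.

Our methods also answer the question of \citet{LBDM} on the sup-normalized
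spectral vector. Up to the factor $\theta$, this is $f/\max_jf_j$, where $f$ has
the Pareto law $\theta^{-1}1_{\{\max_jf_j>1\}}\mu(\dd f)$.

\begin{proposition}
For every max-stable law and every superadditive $c$, the Pareto law can be
sampled exactly at mean cost at most $2c(N-1)$. In the setting of
Theorem~\ref{th:BR}(i), the sup-normalized spectral vector can be sampled exactly
from a number of Gaussian vectors whose mean is bounded uniformly in the sites.
\end{proposition}

\begin{proof}
Draw $n$ uniformly from $\{1,\dots,N\}$ and $u$ uniformly from $(0,1)$, open
$Y\sim P_n$, and put $f=Y/u$. Read backwards, and start afresh as soon as $f_j>1$
for some $j<n$. If there is no such $j$, complete $f$ and return it. The pair
$(n,f)$ has law $N^{-1}1_{\{f_n>1\}}\mu(\dd f)$. So a trial succeeds with
probability $\theta/N$, and then $f$ has the Pareto law. By \eqref{eq:telescope}
with $B=\{j:f_j>1\}$, failures contribute at most $c(N-1)\theta/N$ to the mean
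cost of a trial. Wald's identity gives the first claim.

For the second, take $I=\{1,\dots,N\}$ in Proposition~\ref{prop:envelope}, accept
$Q$ with probability $\max_jQ_j/A$, and return $Q/\max_jQ_j$. The mean number of
trials is $A/\theta\le A$.
\end{proof}

Two questions remain open. At fixed $N$, the bound \eqref{eq:lowD} does not count
blocks of size one, so it does not match Theorem~\ref{th:upper} for laws close to
independence. We also do not know whether $O(\kappa)$ calls to an arbitrary
Gaussian sampler, with $O(N)$ work per call and a set-up in polynomial time,
suffice with a single constant for all variograms.

\section{Examples}\label{sec:examples}

The laws $P_n$ used below are those of Propositions 5--10 in \citet{DEO}.

\subsection{Moving maximum process}

For a shape function $h$, a copy from $P_n$ is $Y_j=h(x_j+\chi-x_n)/h(\chi)$,
where $\chi$ has density $h$. Opening a copy means drawing $\chi$, and a read is
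one evaluation of $h$. Algorithm~\ref{alg:lazy} thus needs $O(\kappa N)$ such
operations on average, in place of order $N^2$. The process is diffuse when $h$
is a Gaussian density.

\subsection{Brown--Resnick process}

Under the backward order, the known coordinates of a copy always form an interval
of indices. This suits the classical parametrization of a covariance matrix by
partial correlations \citep{constantinescu}.

\begin{proposition}\label{prop:lattice}
Let $G$ be a non-singular centred Gaussian vector of dimension at most $N$. After
a set-up with $O(N^3)$ operations, which leaves $O(N^2)$ numbers in storage,
copies of $G$ can be generated on growing intervals of indices, starting from any
index. Extending an interval of length $k$ by one index, at either end, takes
$O(k)$ operations.
\end{proposition}

The proof is in the supplementary material. Apply the proposition to the
increments $G_j=W_{j+1}-W_j$, assumed to be non-singular. By \eqref{eq:BR}, each
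read needs one new increment, so $c(k)=O(k^2)$. Algorithm~\ref{alg:lazy}
therefore samples any such H\"usler--Reiss distribution in mean time
$O(\kappa N^2)$, with a universal constant. Generating $N$ complete vectors from
a Cholesky factor takes of order $N^3$ operations per sample. The law is diffuse
as soon as $\var(W_i-W_j)>0$ for $i\ne j$.

\begin{remark}
If $\var\{W(x)-W(y)\}\le\lambda\|x-y\|^\alpha$ with $\alpha>0$, the tree in
Section~\ref{sec:chaining} can be written down directly. Represent each occupied
dyadic cube by its site of smallest index, and join this site to the
representative of the parent cube if the two differ. Edges of generation $r$ have
$\sigma_e=O(2^{-r\alpha/2})$, and we may take $p_e$ proportional to
$2^{-r(d+1)}$. Then $S$ is bounded, which is all that the proofs use. For
fractional Brownian motion on a regular grid in $[0,1]$, circulant embedding and
Algorithm~\ref{alg:chain} give an exact sample in mean time $O(N\log N)$, set-up
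included.
\end{remark}

\subsection{Extremal-$t$ process}

Let $W$ be centred Gaussian with unit variances and non-singular correlation
matrix $(\varrho_{ij})$. In the extremal-$t$ model with parameter $\alpha$
\citep{opitz}, a copy from $P_n$ is
\[
Y_j=\max\{0,\ \varrho_{jn}+(W_j-\varrho_{jn}W_n)/\xi^{1/2}\}^\alpha,
\]
where $\xi$ is an independent chi-squared variable with $\alpha+1$ degrees of
freedom. We draw $\xi$ and $W_n$ on opening and apply
Proposition~\ref{prop:lattice} to $W$. The mean time is again $O(\kappa N^2)$,
and the law is diffuse.

\subsection{Multivariate extreme value distributions}

In the logistic and negative logistic models, $Y_j=\xi_j/\xi_n$ with independent
variables $\xi_j$ that have explicit densities. The same holds in the Dirichlet
mixture model once the component has been drawn. These laws are diffuse, and
Algorithm~\ref{alg:lazy} runs in mean time $O(\kappa N)$. For the logistic model,
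the special method of \citet{stephenson} remains preferable.

\section{Simulation on dense grids}

For finite $K\subset\X$, let $\delta(K)=\sup_{x\in\X}\mathrm{dist}(x,K)$.
Consider sets $X_N\subset\X$ of $N$ sites with $\delta(X_N)\to0$. Almost all
rejections can then be obtained from a single read, by the following design,
which does not depend on the law of $Z$.

Choose $x_1\in X_N$ arbitrarily. For $2\le n\le\lceil N^{1/2}\rceil$, let $x_n$
be a site farthest from $\{x_1,\dots,x_{n-1}\}$. Partition $\mathbb{R}^d$ into
cubes of side $N^{-1/(2d)}$, and number the remaining sites cube by cube. At
stage $n$, use the \emph{alternating order} $n-1,1,n-2,2,\dots$

\begin{theorem}\label{th:dense}
Suppose that $\X$ has no isolated points. For every sample-continuous max-stable
process, Algorithm~\ref{alg:lazy} with this design satisfies
\[
\lim_{N\to\infty}\frac{\E D}{N}=\kappa(\X)+1 .
\]
Conversely, every sequence of universal procedures on the sets $X_N$ satisfies
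$\liminf\E C/N\ge1$ and, if the process is diffuse,
\[
\liminf_{N\to\infty}\frac{\E D}{N}\ge\kappa(\X)+1 .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:kappa}, each of the finitely many functions in
$\Phi_\X^+$ is the strict maximum on a non-empty relatively open set. As there
are no isolated points, each of these sets contains at least two points of $K$
once $\delta(K)$ is small. Dominated convergence, with bound $|\Phi_\X^+|$, gives
\begin{equation}\label{eq:conv}
\kappa(K)\to\kappa(\X),\qquad \kappa_1(K)\to0\qquad\text{as }\delta(K)\to0,
\end{equation}
where $\kappa_1(K)$ is the value of $\kappa_1$ for the sites $K$. The converse
statements now follow from Theorem~\ref{th:lower}. For Algorithm~\ref{alg:lazy},
Equation~\eqref{eq:identity} gives $\E D\ge(N-1)\kappa+N-\kappa$, so it remains
to prove the upper bound.

Put $q(x,y)=\pr(\phi_x^+\ne\phi_y^+)$. This function satisfies the triangle
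inequality, and $q(x,y)\to0$ as $y\to x$ by Proposition~\ref{prop:kappa}. It is
therefore continuous on $\X^2$, and so uniformly continuous. Only $O(N^{1/2})$
cubes meet $\X$, so all but $O(N^{1/2})$ pairs of consecutive sites share a cube.
It follows that
\[
\bar q_N:=N^{-1}\sum\nolimits_{n=2}^Nq(x_{n-1},x_n)\to0 .
\]

Fix $k$. Let $n\in B$ have predecessor $n^-$ in $B$. In the alternating order,
$\tau_n(B)=1$ if $n^-=n-1$, and always $\tau_n(B)\le2\min(\min B,\ n-n^-)$. We
use the bound $2k$ for blocks with $\min B\le k$. For each of the other blocks,
the bounds $2(n-n^-)$ add up to at most $2N$. The mean number of these other
blocks is $\kappa-\kappa(\{x_1,\dots,x_k\})$. Thus \eqref{eq:identity} yields
\[
\frac{\E D}{N}\le\kappa(\X)+1+2k\,\bar q_N
+2\big[\kappa(\X)-\kappa(\{x_1,\dots,x_k\})\big].
\]
For $N\ge k^2$, let $r=\max_{x\in X_N}\mathrm{dist}(x,\{x_1,\dots,x_k\})$. By
construction, the points $x_1,\dots,x_k$ are pairwise at least $r$ apart, so
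$r=O(k^{-1/d})$ uniformly in $N$. Also
$\delta(\{x_1,\dots,x_k\})\le r+\delta(X_N)$. Let $N\to\infty$, then
$k\to\infty$, and use \eqref{eq:conv}.
\end{proof}

To first order, then, a universal procedure cannot avoid the $N$ copies opened by
the algorithm of \citet{DEO}. But only $\kappa(\X)$ of them need to be completed
on average, and the others can be dismissed at one read each.

\appendix
\section{Supplementary material}

\subsection{Proof of Proposition \ref{prop:kappa}}

We have $\mu\{f:\sup_\X f>t\}=\theta(\X)/t$. This is finite, since otherwise $Z$
would be unbounded. Hence only finitely many functions of $\Phi$ exceed any
positive level, and the maximum of every subfamily of $\Phi$ is continuous.
Together with Proposition~\ref{prop:known}(i), this proves the assertion on
$\phi_x^+$.

Each $x\in\X$ has a neighbourhood $O$ with $\mu\{f:f>0\text{ on }O\}>0$. By
homogeneity this measure is infinite, so a finite cover shows that $\inf_\X Z>0$
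almost surely. The process $mZ$ is distributed as the maximum of $m$ independent
copies of $Z$. If this maximum falls below $1/t$ somewhere on $K$, then so does
each copy. This gives \eqref{eq:tail}, and hence $\E(\sup_KZ^{-1})<\infty$.

By the Mecke formula,
\[
\kappa(K)=\E\,\mu\{f:\sup\nolimits_Kf/Z\ge1\}
=\E\int\sup\nolimits_K(\psi/Z)\,\nu(\dd\psi).
\]
The upper bound in \eqref{eq:kappa} follows at once. The lower bound follows from
Jensen's inequality and $\E Z(x)^{-1}=1$.

Finally, for $\phi\in\Phi$ let $Z^\phi$ be the maximum of
$\Phi\setminus\{\phi\}$. By the Mecke formula, the mean number of functions
$\phi$ that equal $Z^\phi$ somewhere but exceed it nowhere is
$\E\,\mu\{f:\sup_\X f/Z=1\}$, which is zero by homogeneity. So almost surely each
$\phi\in\Phi_\X^+$ exceeds $Z^\phi$ at some point, and by continuity on a
relatively open set. \qed

\subsection{Proof of Theorem \ref{th:lower}}

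We approximate the given law by random max-linear laws, under which the hitting
partition can be recovered from the output of the procedure.

\medskip\noindent\emph{Step 1: max-linear laws.}
Let $\LL=(\psi^1,\dots,\psi^M)$ be a list of non-zero vectors in $[0,\infty)^N$,
called profiles. Put $\bar\psi=M^{-1}\sum_m\psi^m$ and
$b=(M^{-1}+\max_j\bar\psi_j)^{-1}$. With $e_1,\dots,e_N$ the unit vectors, define
\[
\nu_\LL=\frac bM\sum_{m=1}^M\delta_{\psi^m}
+\sum_{j=1}^N(1-b\bar\psi_j)\,\delta_{e_j}.
\]
All weights are positive and the resulting margins are unit Fr\'echet. We write
$\pr_\LL$ and $\E_\LL$ for this model. A copy with anchor $n$ can be generated
through a \emph{label}. With probability $b\psi_n^m/M$ the label is $m$ and the
copy is $\psi^m/\psi_n^m$. With the remaining probability, the label is $0$ and
the copy is $e_n$.

In this model, $Z$ is the maximum of $M+N$ terms, namely the profiles and the
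unit vectors multiplied by independent Fr\'echet variables. Hence, for $i\ne k$:
\begin{itemize}
\item[(a)] if $i$ and $k$ lie in the same block, then some profile $m$ attains
the maximum at both, and $Z_i/Z_k=\psi_i^m/\psi_k^m$;
\item[(b)] for any fixed $r$, the probability that $i$ and $k$ lie in different
blocks and $Z_i/Z_k=r$ is zero.
\end{itemize}
Call profile $m$ \emph{visible at $i$} in $z\in(0,\infty)^N$ if there is $k\ne i$
with $\psi_k^m>0$ and $z_i/z_k=\psi_i^m/\psi_k^m$.

\medskip\noindent\emph{Step 2: passage to the given law.}
Using the spectral measure on the $L_1$-sphere, we may represent the given law by
a probability measure $\nu$ on $\{\psi\in[0,\infty)^N:\sum_j\psi_j=N\}$. Let
$\psi^1,\psi^2,\dots$ be independent with law $\nu$, and let $\LL$ consist of the
first $M$. Then $b\le1$, and $b\to1$ almost surely as $M\to\infty$. Write $\pr_M$
and $\E_M$ for the averages of $\pr_\LL$ and $\E_\LL$ over the list.

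Run a universal procedure, and let $\mathcal G$ be the event that the labels of
its copies are non-zero and distinct. Let $h\ge0$ be a bounded function of the
internal randomness and of the opened copies. Summing over the sequences of
distinct labels, and using that the profiles are exchangeable, we get
\[
\E_M(h1_{\mathcal G})=\sum_{s=0}^M\frac{M!}{(M-s)!\,M^s}\,
\E^*\Big(b^s\,h\,1_{\{C=s\}}\prod_{t=1}^s\psi^t_{n_t}\Big).
\]
Under $\E^*$, the procedure receives $\psi^t/\psi^t_{n_t}$ as its $t$th copy,
where $n_t$ is the anchor it has chosen; runs with $\psi^t_{n_t}=0$ contribute
zero. By dominated convergence, the right-hand side tends to
\[
\sum_{s\ge0}\E^*\Big(h\,1_{\{C=s\}}\prod_{t=1}^s\psi^t_{n_t}\Big).
\]
By the definition of $P_n$, and because the procedure stops almost surely, this
is the expectation $\E h$ under the given law. The case $h=1$ shows that
$\pr_M(\mathcal G)\to1$, and therefore
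\begin{equation}\label{eq:transfer}
\E_Mh\to\E h .
\end{equation}
We may apply \eqref{eq:transfer} to Algorithm~\ref{alg:lazy}, whose run
determines a sample of $(Z,\Pi)$. So \eqref{eq:transfer} also holds for bounded
functions of $(Z,\Pi)$.

\medskip\noindent\emph{Step 3: the number of copies.}
Fix $\LL$. Let $\mathcal A$ be the cone of vectors $z$ in which some profile is
visible at every index. By (a) and (b), the event $\{Z\in\mathcal A\}$ agrees
almost surely with the event $\mathcal B$ that $\Pi$ has no block of size one.

For $0<\varepsilon<1$, consider the model
$(1-\varepsilon)\nu_\LL+\varepsilon\sum_j\delta_{e_j}$. Its max-stable vector is
$Z^\varepsilon=\max\{(1-\varepsilon)Z,\varepsilon Z'\}$, where $Z'$ is
independent of $Z$ and has independent unit Fr\'echet coordinates. For $k\ne j$,
the ratio $Z_j'/Z_k^\varepsilon$ has no atoms. Almost surely, then,
$Z^\varepsilon\in\mathcal A$ if and only if $Z\in\mathcal A$ and
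$\varepsilon Z'\le(1-\varepsilon)Z$. With $\Sigma=\sum_jZ_j^{-1}$, this gives
\[
\pr(Z^\varepsilon\in\mathcal A)
=\E_\LL\big\{1_{\mathcal B}\,e^{-\varepsilon\Sigma/(1-\varepsilon)}\big\}
\le\E_\LL\big(1_{\mathcal B}\,e^{-\varepsilon\Sigma}\big).
\]
On the other hand, a copy in the perturbed model is a copy in the model $\nu_\LL$
that is independently replaced by $e_n$ with probability $\varepsilon$. If none
of the $C$ copies of an unperturbed run is replaced, the output is unchanged. As
the procedure is exact in both models,
\[
\pr(Z^\varepsilon\in\mathcal A)\ge
\pr_\LL(\mathcal B)-\E_\LL\{1-(1-\varepsilon)^C\}.
\]
Combine the two bounds, average over $\LL$, and apply \eqref{eq:transfer}. Under
the given law we obtain
\[
\varepsilon\,\E C\ge\E\{1-(1-\varepsilon)^C\}
\ge\E\{1_{\mathcal B}(1-e^{-\varepsilon\Sigma})\}.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$\E C\ge\E(1_{\mathcal B}\Sigma)$. Each $Z_j^{-1}$ is standard exponential and
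$\pr(\mathcal B^c)\le\kappa_1$, so \eqref{eq:lowC} follows from the
Cauchy--Schwarz inequality.

\medskip\noindent\emph{Step 4: the number of complete copies.}
Call $\LL$ generic if, for each pair $i\ne k$, those ratios $\psi_i^m/\psi_k^m$
that lie in $(0,\infty)$ are distinct for distinct $m$. If the given law is
diffuse, the random list is almost surely generic. Fix a generic list. Say that a
run \emph{touches} $(m,j)$ if some copy with label $m$ has anchor $j$ or has its
$j$th coordinate read. We claim that, almost surely, if profile $m$ is visible in
the output, then $(m,j)$ has been touched for every $j$.

Suppose not. Then there are $m$, $j$, $i\ne k$ and $t\in\mathbb{N}$, with
$r=\psi_i^m/\psi_k^m\in(0,\infty)$, such that with positive probability $(m,j)$
is untouched and the output lies in
\[
\mathcal O=\{z:\ z_i/z_k=r,\ z_j<tz_i\}.
\]
There are only countably many finite sequences of anchors and labels. So this
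happens for one such sequence, whose labels all have positive probability, and for
a set of values of the internal randomness of positive probability.

Form $\LL'$ by increasing the single entry $\psi_j^m$ to a value above
$t\psi_i^m$. Each label in our sequence still has positive probability. As
$(m,j)$ is untouched, the values read are unchanged, and so is the output. Hence
the output lies in $\mathcal O$ with positive probability under $\LL'$.

However, $\pr_{\LL'}(Z\in\mathcal O)=0$. Indeed, if $j\in\{i,k\}$, then by
genericity no profile of $\LL'$ has ratio $r$ at $(i,k)$, and (a) and (b) exclude
$Z_i/Z_k=r$. If $j\notin\{i,k\}$, then $Z_i/Z_k=r$ implies almost surely that
profile $m$ attains the maximum at $i$, and then $Z_j>tZ_i$. This contradicts
universality and proves the claim.

On $\mathcal G$ each label occurs at most once, so the claim provides a
completely read copy for each profile visible in the output. By (a), (b) and
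genericity, the number of these profiles is distributed as the number of blocks
of $\Pi$ with at least two elements. Therefore
\[
\E_M|\{B\in\Pi:|B|\ge2\}|\le\E_M\min(F,N)+N\,\pr_M(\mathcal G^c).
\]
Letting $M\to\infty$ gives $\kappa-\kappa_1\le\E F$. Since $D\ge C+(N-2)F$, we
obtain \eqref{eq:lowD}.

\medskip\noindent\emph{Step 5: the constant $2$.}
Take the Brown--Resnick law in which the $W_j$ are independent with variance
$s^2>0$. It is diffuse. With $Y\sim P_1$, the bounds \eqref{eq:kappa} and
\eqref{eq:inv} and dominated convergence give
\[
1\le\kappa\le\E(\max\nolimits_jY_j)\,\E(\max\nolimits_jY_j^{-1})\to1
\qquad\text{as }s\to0 .
\]
If $\Pi$ has a block of size one, then $|\Pi|\ge2$ and so $|\Pi|\le2(|\Pi|-1)$.
Hence $\kappa_1\le2(\kappa-1)\to0$. The right-hand side of \eqref{eq:lowD} thus
tends to $2(N-1)$, which proves the last assertion. \qed

\subsection{Proof of Theorem \ref{th:BR}}

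Let $T_l$ be the number of vectors drawn at stage $l$, and put
$R_l=A_l\max_{j\in I_l}z_j^{-1}$, where $z$ is the final output. If the $i$th
vector is drawn, the current value at some site of $I_l$ is below $A_l/\Gamma_i$.
Neither this candidate nor a later one can raise it above $A_l/\Gamma_i$, so
$\Gamma_i\le R_l$. Consequently,
\[
T_l\le2R_l+|\{i:\Gamma_i<i/2\}| .
\]
The last term has a fixed law, with all moments finite because
$\pr(\Gamma_i<i/2)$ decays geometrically. By Propositions~\ref{prop:exact2}
and~\ref{prop:envelope}(iii), Markov's inequality and \eqref{eq:tail}, we have
$\pr(R_l>2mA_l^3)\le2^{-m}$ for all $m\in\mathbb{N}$. Thus $(\E T_l^p)^{1/p}$ is
bounded in terms of $g$ and $p$, and Minkowski's inequality gives the first
assertion. Part (i) follows, since a bounded Gaussian process has
$\E(\sup_\X W)<\infty$.

For (ii), rescale space so that $\lambda=1$, and group the sites by the cubes
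$k+[0,1)^d$, $k\in\mathbb{Z}^d$. The increments of $W$ are stationary, so we may
take $g=\E(\sup_{[0,1]^d}W)$, which depends only on $d$ and $\alpha$. It remains
to bound $J$ by a multiple of $\theta$. Choose an integer $m=m(d,\alpha)\ge2$
with
\[
\sum_{k\in\mathbb{Z}^d\setminus\{0\}}
\exp\big[-\{(m-1)\|k\|_\infty\}^\alpha/4\big]\le\frac12 .
\]
At least $J/m^d$ of the occupied cubes have corners that are congruent modulo
$m$. Let $I$ contain one site from each of them. By \eqref{eq:BR} and the
Gaussian tail bound, $P_n\{f:f_j\ge1\}\le\exp\{-\gamma(x_j-x_n)/4\}$. A union
bound now gives
\[
\theta\ge\sum_{n\in I}\int\psi_n
1_{\{\psi_j<\psi_n\text{ for all }j\in I\setminus\{n\}\}}\,\nu(\dd\psi)
=\sum_{n\in I}P_n\{f:f_j<1\text{ for all }j\in I\setminus\{n\}\}
\ge\frac{J}{2m^d}.
\]
Finally, $\theta\le\kappa$ by \eqref{eq:kappa}. \qed

\subsection{Proof of Proposition \ref{prop:lattice}}

For $a\le b$, let $u_{a,b}$ be the residual of $G_a$ after regression on
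$G_{a+1},\dots,G_b$, and $v_{a,b}$ the residual of $G_b$ after regression on
$G_a,\dots,G_{b-1}$, both scaled to unit variance. In particular,
$u_{a,a}=v_{a,a}=G_a/\var(G_a)^{1/2}$. For $a<b$, the variables $u_{a,b-1}$ and
$v_{a+1,b}$ are residuals with respect to the same regressors. Let $\rho_{a,b}$
be their correlation and $s_{a,b}=(1-\rho_{a,b}^2)^{1/2}$. One Gram--Schmidt step
gives
\[
s_{a,b}\,u_{a,b}=u_{a,b-1}-\rho_{a,b}\,v_{a+1,b},\qquad
s_{a,b}\,v_{a,b}=v_{a+1,b}-\rho_{a,b}\,u_{a,b-1}.
\]
Represent each $G_a$ by its row in a Cholesky factor, and run this recursion in
increasing order of $b-a$. This yields all $\rho_{a,b}$ in $O(N^3)$ operations.
The two relations can be rearranged as
\begin{equation}\label{eq:rot}
u_{a,b-1}=s_{a,b}\,u_{a,b}+\rho_{a,b}\,v_{a+1,b},\qquad
v_{a,b}=s_{a,b}\,v_{a+1,b}-\rho_{a,b}\,u_{a,b}.
\end{equation}

Suppose that $G_{a+1},\dots,G_b$ have been generated, and that $v_{a+1,j}$ and
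$u_{j,b}$ are stored for $a+1\le j\le b$. The variable $u_{a,b}$ is standard
normal and independent of these values, so we draw it afresh. Apply
\eqref{eq:rot} to the pairs $(a,j)$ for $j=b,b-1,\dots,a+1$. In $O(b-a)$
operations this produces all $v_{a,j}$ and finally $u_{a,a}$, hence $G_a$. We now
hold the corresponding values for the interval $\{a,\dots,b\}$. Extension to the
right is symmetric. \qed

\end{document}
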